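\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypotheses}[lemma]{Hypotheses}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\glip}{\widehat{\operatorname{Lip}}}

\begin{document}
\title{Porosity of Sets of Strict Contractions on General Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
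\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Bargetz, Dymond and Reich proved that the strict contractions form a $\sigma$-porous set of nonexpansive mappings when the domain and the range are star-shaped and satisfy curvature conditions. We prove this for every connected domain and for a larger class of ranges, which includes finite-dimensional Alexandrov spaces and hyperspaces of arbitrary length spaces. For hyperbolic ranges we characterise the bounded domains on which the result holds. We then show that it fails for general geodesic spaces: there are compact geodesic spaces between which the typical nonexpansive mapping \emph{is} a strict contraction, and there is a compact geodesic space whose strictly contractive self-mappings have non-empty interior. Finally, separability can be removed from the theorem on local Lipschitz constants for convex hyperbolic ranges, but not for star-shaped ones.
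\end{abstract}

\section{Introduction}
How many nonexpansive mappings are strict contractions? The question goes back to de~Blasi and Myjak~\cite{DM}. They showed that the typical nonexpansive self-mapping of a bounded, closed and convex subset of a Banach space has a fixed point. They also showed that, in Hilbert spaces, the mappings covered by Banach's fixed point theorem form only a $\sigma$-porous set. Bargetz and Dymond~\cite{BD} extended the second result to all Banach spaces.

In~\cite{BDR}, Bargetz, Dymond and Reich treated mappings from a star-shaped subset of a weakly hyperbolic space to a star-shaped subset of a space of temperate curvature. Besides the $\sigma$-porosity of the strict contractions, they proved for separable domains that the typical mapping attains Lipschitz constant one at typical points. For convex domains they observed that the assumptions on the range can be much relaxed~\cite[Remark~4.5]{BDR}. Separability was later removed by Dymond~\cite{Dym} for bounded convex subsets of Banach spaces, and by Bargetz, Reich and Thimm~\cite{BRT} for self-mappings of unbounded hyperbolic spaces. Small star-shaped subsets of $\operatorname{CAT}(\kappa)$ spaces are studied further in~\cite{BDMR}. In all these results the domain is at least star-shaped and obeys a curvature condition.

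The aim of this paper is to find out which hypotheses are really needed. We remove the geometric assumptions on the domain and weaken those on the range (Theorem~\ref{thm:main}). For hyperbolic ranges and bounded domains we find the exact condition on the domain (Theorem~\ref{thm:char}). One might then expect the result to hold for all geodesic spaces. We disprove this, even for self-mappings of compact spaces (Theorem~\ref{thm:geod}). We also show that separability is superfluous for convex hyperbolic ranges (Theorem~\ref{thm:res}), but cannot be dropped for star-shaped subsets of Banach spaces (Theorem~\ref{thm:nonsep}).

Section~2 fixes the terminology and Section~3 contains the statements. The porosity theorems are proved in Section~4 and the counterexamples are constructed in Section~5. Section~6 concerns set-valued mappings.

\section{Preliminaries and notations}
\subsection{Nonexpansive mappings}
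Throughout, $X$ and $Y$ are metric spaces with at least two points, and $\rho$ denotes the metric of the space under consideration. We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, and $t_+=\max\{t,0\}$. Fix $\theta\in X$. As in~\cite{BDR,RZ16}, the space $\M=\M(X,Y)$ of mappings $f\colon X\to Y$ with $\lip(f)\le1$ carries the metric
\[
d_\theta(f,g)=\sup_{x\in X}\frac{\rho(f(x),g(x))}{1+\rho(x,\theta)}.
\]
If $X$ is bounded, we use the Lipschitz equivalent uniform metric $d_\infty$ when convenient. The space $\M$ is complete if $Y$ is. We put $\M_L=\{f\in\M\colon\lip(f)\le L\}$, so that $\N=\bigcup_{L<1}\M_L$ is the set of strict contractions. Further, let
\[
\lip(f,x)=\limsup_{z\to x}\frac{\rho(f(x),f(z))}{\rho(x,z)},\qquad
\glip(f,x)=\sup_{z\ne x}\frac{\rho(f(x),f(z))}{\rho(x,z)},
\]
and let $R(f)\subseteq\widehat R(f)$ be the sets on which these respective quantities equal one. If $X$ has no isolated points, then $R(f)$ is the intersection of the decreasing open sets
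\[
O_n(f)=\{x\colon \rho(f(x),f(z))>(1-\tfrac1n)\rho(x,z)\text{ for some }z\in B(x,\tfrac1n)\}.
\]

\subsection{Porosity}
A subset $A$ of a metric space is \emph{porous at} $f\in A$ if there are $\alpha,\eps_0>0$ such that, for each $\eps\in(0,\eps_0)$, some $g\in B(f,\eps)$ satisfies $B(g,\alpha\eps)\cap A=\emptyset$. It is \emph{porous} if this holds at each of its points, and \emph{$\sigma$-porous} if it is a countable union of porous sets. By splitting these sets further, we may assume that $\alpha$ and $\eps_0$ are constant on each of them. Every $\sigma$-porous set is meagre.

\subsection{Geodesic metric spaces}
A \emph{metric segment} is an isometric image of a compact interval. Given a family $\mathcal F$ of segments, $(1-t)u\oplus tv$ is the point of $[u,v]\in\mathcal F$ at distance $t\rho(u,v)$ from $u$. A set $C$ is \emph{star-shaped} with \emph{centre} $y_0\in C$ if each of its points is joined to $y_0$ by a segment of $\mathcal F$ lying in $C$. It is \emph{convex} if all its points are centres.

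A space is \emph{hyperbolic} if any two points are joined by exactly one segment of $\mathcal F$, the family is closed under subsegments, and
\[
\rho((1-t)u\oplus ty,(1-t)v\oplus ty)\le(1-t)\rho(u,v).
\]
Banach spaces are examples. A space is \emph{of temperate curvature} \cite[Definition~2.5]{BDR} if there is $D_0\in(0,\infty]$ with the following property. Points $y,y_0$ with $\rho(y,y_0)<D_0$ are joined by at most one segment of $\mathcal F$, and for every $\sigma>0$ we have
\begin{equation}\label{eq:temp}
\rho((1-t)u\oplus ty_0,(1-t)v\oplus ty_0)\le(1+\sigma)\rho(u,v)
\end{equation}
for all sufficiently small $t\geq 0$ and all $u,v$ sufficiently close to $y$ with $[u,y_0],[v,y_0]\in\mathcal F$.

\begin{lemma}\label{lem:flow}
Let $Y$ be a star-shaped subset of a hyperbolic space with centre $y_0$. For $t\ge0$ let $H_t(u)$ be the point of $[u,y_0]$ at distance $(\rho(u,y_0)-t)_+$ from $y_0$. Then $\rho(H_tu,H_sv)\le\rho(u,v)+|t-s|$.
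\end{lemma}
\begin{proof}
We may assume that $s=t$ and $a:=\rho(u,y_0)\ge b:=\rho(v,y_0)$. If $b\le t$, the left-hand side is $(a-t)_+\le a-b\le\rho(u,v)$. Otherwise, passing through the point $(1-\frac ta)v\oplus\frac tay_0$ bounds it by $(1-\frac ta)\rho(u,v)+\frac ta(a-b)\le\rho(u,v)$.
\end{proof}

\subsection{Thick points and pliable spaces}
\begin{definition}
A point $x\in X$ is \emph{thick} if there is $c>0$ such that, for every sufficiently small $r>0$, some $x'\in X$ satisfies $cr\le\rho(x,x')\le r$.
\end{definition}
Every point of a non-singleton connected set is thick. So is every point of a uniformly perfect space, such as the ternary Cantor set.

\begin{definition}\label{def:mobile}
A point $y\in Y$ is \emph{mobile} if for every $\sigma>0$ there are $\delta,c\in(0,1]$, a nonexpansive function $\phi\colon Y\to\R$ and mappings $H_t\colon B(y,\delta)\to Y$, $0\le t\le\delta$, such that $H_0u=u$ and
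\begin{equation}\label{eq:mobile}
\rho(H_tu,H_sv)\le(1+\sigma)\rho(u,v)+|t-s|,\qquad \phi(H_tu)\le\phi(u)-ct
\end{equation}
for all $u,v\in B(y,\delta)$ and $s,t\in[0,\delta]$. The space $Y$ is \emph{pliable} if its non-mobile points form a discrete subspace and each of them is an endpoint of a non-trivial metric segment.
\end{definition}

\begin{proposition}\label{prop:ex}
The following spaces, if not singletons, are pliable:
\begin{enumerate}[(i)]
\item a star-shaped subset of a space of temperate curvature, each point of which has distance less than $D_0$ from some centre;
\item a star-shaped subset of a hyperbolic space;
\item the product $Z\times\R$, with any $\ell_p$-sum metric, where $Z$ is an arbitrary metric space;
\item a finite-dimensional Alexandrov space with curvature bounded below.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Suppose that $\ell:=\rho(y,y_0)\in(0,D_0)$ for some centre $y_0$. For $u$ near $y$ put $H_tu=(1-\frac t{2\ell})u\oplus\frac t{2\ell}y_0$. These curves have speed between $1/4$ and $1$, so~\eqref{eq:temp} gives~\eqref{eq:mobile} with $\phi=\rho(\cdot,y_0)$ and $c=1/4$. Any remaining point is a centre at distance at least $D_0$ from all other centres. Such points form a discrete set and are endpoints of non-trivial segments.

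Statement (ii) is a special case of (i). For (iii), translate in the second factor.

(iv) We use standard facts from~\cite[Sections~1.3, 2.1 and~2.2]{Pet}. Fix $p$. The function $\psi=\rho(p,\cdot)$ is semiconcave away from $p$. The norm of the gradient is lower semicontinuous under Gromov--Hausdorff convergence, so rescaling to the tangent cone shows that $|\nabla\psi|\ge1/2$ in a punctured neighbourhood of $p$. Near each point of this neighbourhood, the gradient flow of $\psi$ is $e^{\lambda t}$-Lipschitz for some $\lambda$, has speed at most one, and increases $\psi$ at rate at least $1/4$. All these points are therefore mobile, with $\phi=-\psi$. Hence the non-mobile points form a discrete set. As the space is geodesic, it is pliable.
\end{proof}

\section{Main results}
\begin{hypotheses}\label{hyp}
The thick points of $X$ are dense in $X$, and $Y$ is pliable.
\end{hypotheses}
These hypotheses hold in the setting of~\cite[Hypotheses~3.1]{BDR}: the domain there is connected, and the range is as in Proposition~\ref{prop:ex}(i). For $U\subseteq X$ and $\eta\in(0,1)$, let $\cS(U,\eta)$ be the set of all $f\in\M$ such that
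\[
\rho(f(x),f(z))\le\rho(x,z)-\eta\min\{\rho(x,z),1\}\qquad\text{for all }x\in U,\ z\in X.
\]

\begin{theorem}\label{thm:main}
Under Hypotheses~\ref{hyp}, the set $\cS(U,\eta)$ is porous in $\M$ for every non-empty open set $U\subseteq X$ and every $\eta\in(0,1)$.
\end{theorem}

Since $\M_L\subseteq\cS(X,1-L)$, we obtain at once:

\begin{corollary}\label{cor:N}
Under Hypotheses~\ref{hyp}, each $\M_L$ with $L<1$ is porous, and $\N$ is $\sigma$-porous.
\end{corollary}

\begin{remark}\label{rem:Q}
Suppose that $X$ lies isometrically in a length space $Z$, and that $f$ has a nonexpansive extension $F$ from $Z$ to a metric space containing $Y$. Suppose also that $F$ is $L$-Lipschitz on $B(u,2s)$, where $u\in X$ and $L,s\in(0,1)$. Then
\[
f\in\cS(X\cap B(u,s),(1-L)s).
\]
Indeed, let $x\in X\cap B(u,s)$, $z\in X$ and $m=\min\{\rho(x,z),s\}$. Splitting an almost shortest curve from $x$ to $z$ at a point at distance $m$ from $x$ gives $\rho(f(x),f(z))\le\rho(x,z)-(1-L)m$.

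The set $\mathcal Q(U)$ in the main theorem of~\cite{BDR} consists of the mappings which have a nonexpansive extension to a convex superset of the domain that is a strict contraction on $U$. It is thus covered by countably many sets $\cS(V,\eta)$. Hence Theorem~\ref{thm:main} contains \cite[Theorem~3.2]{BDR}, without the requirement that $U$ be close to the centres of the domain.
\end{remark}

For hyperbolic ranges we can say exactly which bounded domains are admissible.

\begin{theorem}\label{thm:char}
Let $X$ be a bounded metric space and let $Y$ be a closed star-shaped subset of a complete hyperbolic space. The following are equivalent:
\begin{enumerate}[(i)]
\item $\N$ is $\sigma$-porous;
\item $\M_L$ is porous for every $L<1$;
\item there is $c>0$ such that, for every sufficiently small $r>0$, some $x,x'\in X$ satisfy $cr\le\rho(x,x')\le r$.
\end{enumerate}
Moreover, $\N$ is meagre if and only if $\inf_{x\ne x'}\rho(x,x')=0$.
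\end{theorem}
For example, $\N$ is $\sigma$-porous for $X=\{0\}\cup\{2^{-n}\colon n\ge1\}$. For $X=\{0\}\cup\{1/n!\colon n\ge1\}$ it is meagre but not $\sigma$-porous.

We turn to the points at which Lipschitz constant one is attained.

\begin{theorem}\label{thm:res}
Assume Hypotheses~\ref{hyp}. Each of the following conclusions holds for all $f\in\M$ outside a $\sigma$-porous set.
\begin{enumerate}[(i)]
\item If $X$ is separable, then $\widehat R(f)$ is residual in $X$.
\item If $X$ is separable, and either $X$ is a length space or $Y$ is a star-shaped subset of a hyperbolic space, then $R(f)$ is residual in $X$.
\item If $Y$ is a convex subset of a hyperbolic space, then $R(f)$ is residual in $X$, whether or not $X$ is separable.
\end{enumerate}
\end{theorem}
Parts (i) and (ii) contain Theorems~3.6 and~3.7 and Corollary~3.9 of~\cite{BDR}, and they remove the boundedness assumptions of that corollary. Part (iii) extends \cite[Theorem~1.2]{Dym} to general domains.

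The last two theorems mark the limits of these results.

\begin{theorem}\label{thm:geod}
\begin{enumerate}[(i)]
\item There is a compact geodesic space $X$ such that the strict contractions have non-empty interior in $\M(X,X)$.
\item There are compact geodesic spaces $X$ and $Y$ such that the strict contractions contain a dense open subset of $\M(X,Y)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nonsep}
There are closed, bounded, star-shaped subsets $X$ and $Y$ of Banach spaces and a non-empty open set $\cU\subseteq\M(X,Y)$ such that, for all $g$ in a residual subset of $\cU$, neither $R(g)$ nor $\widehat R(g)$ is dense in $X$.
\end{theorem}

We do not claim that pliability is necessary for an individual range. We also leave open whether Theorem~\ref{thm:geod}(ii) can hold with $X=Y$.

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:char} and~\ref{thm:res}}
As in~\cite[Lemma~4.2]{BDR}, we perturb a mapping by moving its values for a time which depends on the point. One such step need not take us out of the set we wish to avoid. The next lemma allows us to return to that set and repeat the step. It replaces the analysis of $f$ along segments in~\cite{BDR}, and this is why the domain needs no geometry.

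\begin{lemma}\label{lem:iter}
Let $(M,d)$ be a metric space, $f\in A\subseteq M$, $0<b\le r$ and $0<c\le1$. Let $J\colon M\to[-r,r]$ be $\Lambda$-Lipschitz. Suppose that for each $h\in A\cap\overline B(f,7r/c)$ there is $h'\in\overline B(h,b)$ with $J(h')\ge J(h)+cb$. Then some $g\in\overline B(f,7r/c)$ satisfies $B(g,cb/(2\Lambda))\cap A=\emptyset$.
\end{lemma}
\begin{proof}
Suppose not, and note that the hypothesis implies $c\le\Lambda$. Starting from $h_0=f$, we construct $h_k\in A$ with
\[
J(h_k)\ge J(f)+kcb/2,\qquad d(h_k,f)\le3kb/2.
\]
Given $h_k$, the first inequality forces $kb\le4r/c$. Hence $d(h_k,f)\le6r/c$, so $h_k'$ exists and lies in $\overline B(f,7r/c)$. By our supposition there is $h_{k+1}\in A\cap B(h_k',cb/(2\Lambda))$, and it satisfies both inequalities for $k+1$. The construction never stops, which contradicts $kb\le4r/c$.
\end{proof}

The second perturbation is a version of the one in~\cite[Section~3]{Dym}.

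\begin{lemma}\label{lem:spike}
Let $f\in\M$, $x\in X$ and $r>0$. Suppose that $f(x)$ is an endpoint of a metric segment of length $r$ and that $\rho(f(z),f(x))\le(\rho(z,x)-r)_+$ for all $z\in X$. Then there is $g\in\M$ which equals $f$ outside $B(x,r)$ and satisfies $d_\infty(f,g)\le r$ and $\rho(g(x),g(z))=\rho(x,z)$ for all $z\in\overline B(x,r)$.
\end{lemma}
\begin{proof}
Let $\gamma\colon[0,r]\to Y$ be isometric with $\gamma(0)=f(x)$. Put $g(z)=\gamma(r-\rho(z,x))$ on $B(x,r)$ and $g=f$ elsewhere. If $z\in B(x,r)$ and $z'\notin B(x,r)$, then
\[
\rho(g(z),g(z'))\le(r-\rho(z,x))+(\rho(z',x)-r)\le\rho(z,z').
\]
The other assertions are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\cS=\cS(U,\eta)$ and fix $f\in\cS$. In each of the two cases below we select a thick point $x\in U$ and put $w=2+\rho(x,\theta)$. Then $\rho(g(z),h(z))\le w\,d_\theta(g,h)$ for all $z\in\overline B(x,1)$. Since $x$ is thick, it suffices to find $C,\alpha>0$ such that, whenever $r=\rho(x,x')>0$ is small enough, some $g\in\overline B(f,Cr)$ satisfies $B(g,\alpha r)\cap\cS=\emptyset$.

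\emph{Case 1: there is a thick point $x\in U$ such that $y=f(x)$ is mobile.}
Take $\delta,c,\phi,H_t$ from Definition~\ref{def:mobile} with $\sigma=\eta/2$. Choose $s\in(0,\delta/2]$ with $B(x,s)\subseteq U$, and let
\[
0<r=\rho(x,x')\le\min\{s/2,\ c\delta/(14w)\}.
\]
Put $b=\eta r/2$ and $\lambda(z)=\frac\eta2(r-\rho(z,x))_+$.

Let $h\in\cS\cap\overline B(f,7r/c)$. For $z\in B(x,s)$ we have $\rho(h(z),y)<s+7wr/c\le\delta$. We may therefore define
\[
h'(z)=\begin{cases}H_{\lambda(z)}(h(z))&\text{if }z\in B(x,s),\\ h(z)&\text{otherwise.}\end{cases}
\]
Then $h'=h$ outside $B(x,r)$ and $d_\theta(h,h')\le b$. If $z,z'\in B(x,s)$, then $\rho(z,z')\le1$ and
\[
\rho(h'(z),h'(z'))\le\big((1+\tfrac\eta2)(1-\eta)+\tfrac\eta2\big)\rho(z,z')\le\rho(z,z').
\]
If $z\in B(x,r)$ and $z'\notin B(x,s)$, then $\rho(z,z')\ge r$, so $\rho(h'(z),h'(z'))\le b+\rho(z,z')-\eta r\le\rho(z,z')$. Thus $h'\in\M$.

The function $J(g)=\phi(g(x'))-\phi(g(x))$ maps $\M$ into $[-r,r]$ and is $2w$-Lipschitz. Since $\lambda(x)=b$ and $\lambda(x')=0$, we have $J(h')\ge J(h)+cb$. Lemma~\ref{lem:iter} now gives the required $g$, with $C=7/c$ and $\alpha=c\eta/(8w)$.

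\emph{Case 2: $f$ maps every thick point of $U$ to a non-mobile point.}
Fix a thick point $x\in U$. The non-mobile points form a discrete set and the thick points are dense, so $f$ is constant on some ball $B(x,s)\subseteq U$ with $s\le1$. Outside this ball, $\rho(f(z),f(x))\le\rho(z,x)-\eta s$. Hence Lemma~\ref{lem:spike} applies whenever $r=\rho(x,x')$ is small enough. It yields $g\in\overline B(f,r)$ with $\rho(g(x),g(x'))=r$. Every $h\in\cS$ satisfies $\rho(h(x),h(x'))\le(1-\eta)r$, and so $d_\theta(g,h)\ge\eta r/(2w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We use $d_\infty$. Let $y_0$ and $H_t$ be as in Lemma~\ref{lem:flow}, put $\phi=\rho(\cdot,y_0)$, and fix a segment in $Y$ of length $r_0>0$ which ends at $y_0$.

\begin{claim}
If $L<1$, $f\in\M_L$ and $0<r=\rho(x,x')\le r_0$, then some $g\in\overline B(f,10r)$ satisfies $B(g,(1-L)r/4)\cap\M_L=\emptyset$.
\end{claim}
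Suppose first that $\phi(f(x))\ge8r$. Let $J(g)=\phi(g(x'))-\phi(g(x))$ and $b=(1-L)r$. For $h\in\M_L\cap\overline B(f,7r)$ put $h'(z)=H_{(1-L)(r-\rho(z,x))_+}(h(z))$. Then $h'\in\M$ by Lemma~\ref{lem:flow}, and $d_\infty(h,h')\le b$. Since $\phi(h(x))\ge r$, we have $J(h')=J(h)+b$. Apply Lemma~\ref{lem:iter} with $c=1$ and $\Lambda=2$.

If $\phi(f(x))<8r$, then $f_1=H_{9r}\circ f$ satisfies $\phi(f_1(z))\le(\rho(z,x)-r)_+$. Lemma~\ref{lem:spike} gives $g\in\overline B(f,10r)$ with $\rho(g(x),g(x'))=r$. Its distance from $\M_L$ is at least $(1-L)r/2$. This proves the claim.

The claim shows that (iii) implies (ii), which clearly implies (i). It also shows that the closed sets $\M_L$ are nowhere dense if $\inf_{x\ne x'}\rho(x,x')=0$. If this infimum is positive, then $\lip$ is continuous on $\M$. In that case $\N$ is open and non-empty, and hence not meagre.

Finally, suppose that (i) holds and (iii) fails. Let $E_0=\{f\colon\lip(f)<1/2\}$. Its closure $E$ is a non-empty complete subset of $\N$. By Baire's theorem there are $f\in E_0$, $s>0$ and a porous set $A$, with uniform constants $\alpha\le1$ and $\eps_0$, such that $A\cap E$ is dense in $E\cap B(f,s)$. Choose
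\[
0<\tau<\min\{\alpha/2,\ \eps_0,\ s/2,\ (\tfrac12-\lip(f))/4\}.
\]
As (iii) fails, there is $\eps\in(0,\tau)$ such that no distance in $X$ belongs to $[\tau\eps,\eps/\tau]$. Then $\rho(x,z)<\tau\eps$ is an equivalence relation. Let $\pi\colon X\to X$ send each class to one of its points.

Take $f'\in A\cap B(f,\eps/2)$ and then $g\in B(f',\eps/2)$ with $B(g,\alpha\eps/2)\cap A=\emptyset$. The mapping $h=g\circ\pi$ is constant on classes, and $d_\infty(h,g)\le\tau\eps<\alpha\eps/2$. Also $d_\infty(h,f)<2\eps<s$. For inequivalent $x,z$ we obtain
\[
\rho(h(x),h(z))\le\lip(f)\rho(x,z)+4\eps\le(\lip(f)+4\tau)\rho(x,z).
\]
Thus $h\in E\cap B(f,s)$, although a neighbourhood of $h$ misses $A$. This is a contradiction.
\end{proof}

\begin{remark}
Under (iii), the claim shows that $\M_L$ is porous with $\alpha=c(1-L)/44$. The order $1-L$ is optimal. Indeed, if $g$ is within $\eps$ of the constant mapping $y_0$, then $Lg\oplus(1-L)y_0\in\M_L$ is within $(1-L)\eps$ of $g$.
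\end{remark}

The following lemma adapts an argument of Reich and Zaslavski~\cite{RZ01,RZ16}; compare~\cite[Remark~3.8]{BDR}.

\begin{lemma}\label{lem:large}
If $Y$ is a star-shaped subset of a hyperbolic space, then $R(f)=\widehat R(f)$ for all $f\in\M$ outside a $\sigma$-porous set.
\end{lemma}
\begin{proof}
Let $E_n$ be the set of $f$ for which the supremum of $\rho(f(x),f(z))/\rho(x,z)$, taken over $x\in B(\theta,n)$ and $\rho(x,z)\ge1/n$, equals one. Outside $\bigcup_nE_n$ we have $R(f)=\widehat R(f)$.

Given $f$, a centre $y_0$ and $\eps\in(0,1)$, put $g=(1-\eps)f\oplus\eps y_0$. Then $d_\theta(f,g)\le\eps(1+\rho(f(\theta),y_0))$. For $h\in\M$ and $x,z$ as above,
\[
\rho(h(x),h(z))\le(1-\eps)\rho(x,z)+(2+2n+\rho(x,z))d_\theta(g,h)\le(1-\eps+5n^2d_\theta(g,h))\rho(x,z).
\]
Hence $B(g,\eps/(5n^2))$ misses $E_n$, and $E_n$ is porous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
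Let $X$ be separable, with a countable base $(U_i)$ of non-empty open sets. Let $f$ lie outside the $\sigma$-porous set $\bigcup_{i\ge1,n\ge2}\cS(U_i,1/n)$. Each open set $\{x\colon\glip(f,x)>1-1/n\}$ then meets every $U_i$, which proves (i). If $X$ is a length space, Remark~\ref{rem:Q} with $Z=X$ shows that $f$ has Lipschitz constant one on every ball. Hence every $O_n(f)$ is dense. Together with Lemma~\ref{lem:large}, this proves (ii).

For (iii) we follow Dymond's method of separated sets~\cite{Dym}, but flatten the mapping in the range rather than in the domain. Let $T_k$ be the set of $x\in B(\theta,k)$ such that for every $r\in(0,1/k)$ some $x'$ satisfies $r/k\le\rho(x,x')\le r$. These sets increase and their union is dense. Let $\Gamma_k$ be a maximal $1/k$-separated subset of $T_k$, and put
\[
A_k=\{h\in\M\colon\Gamma_k\not\subseteq O_k(h)\}.
\]
If $f\notin\bigcup_kA_k$, then $O_n(f)$ contains the dense set $\bigcup_{k\ge n}\Gamma_k$ for every $n$. It remains to show that $A_k$ is porous.

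Let $f\in\M$ and $s=1/(6k)$. Let $\eps\in(0,1)$ be so small that every point of $Y$ is an endpoint of a segment of length $r=\eps s$. The mapping $f_1=(1-\eps)f\oplus\eps f(\theta)$ is $(1-\eps)$-Lipschitz, and $d_\theta(f,f_1)\le\eps$. For $x\in\Gamma_k$, take $H_t$ from Lemma~\ref{lem:flow} with centre $f_1(x)$ and put
\[
f_x(z)=H_{\eps(s-\rho(z,x))_+}(f_1(z)).
\]
Then $f_x\in\M$ and $\rho(f_x(z),f_x(x))\le(\rho(z,x)-r)_+$. Let $g_x$ be obtained from $f_x$ by Lemma~\ref{lem:spike}. It equals $f_1$ outside $B(x,s)$, and $d_\infty(g_x,f_1)\le2r$.

Define $g=g_x$ on each ball $B(x,s)$, $x\in\Gamma_k$, and $g=f_1$ elsewhere. Points $z,z'$ in different balls satisfy $\rho(z,z')\ge4s$, so
\[
\rho(g(z),g(z'))\le(1-\eps)\rho(z,z')+4\eps s\le\rho(z,z').
\]
On any other pair, $g$ agrees with some $g_x$ or with $f_1$. Thus $g\in\M$ and $d_\theta(f,g)<2\eps$.

Given $h\in A_k$, choose $x\in\Gamma_k\setminus O_k(h)$ and $x'$ with $r/k\le\rho(x,x')\le r$. Then $g$ preserves the distance between $x$ and $x'$, whereas $h$ reduces it by at least $r/k^2$. Hence $d_\theta(g,h)\ge\eps s/(2k^2(k+2))$, as required.
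\end{proof}

\section{Proofs of Theorems~\ref{thm:geod} and~\ref{thm:nonsep}}
\subsection{A rigid geodesic space}
Let $S$ be the Sierpi\'nski gasket of side length one with its intrinsic metric. Let $D$ consist of two copies of $S$ glued at their three corners. Both spaces are compact and geodesic.

For $n\ge0$, the space $D$ is the union of $2\cdot3^n$ copies of $2^{-n}S$, called \emph{$n$-cells}. Let $V_n$ be the set of their corners. Each point of $V_n$ lies in exactly two $n$-cells, and a curve can enter or leave a cell only through a corner. For $n\ge1$, distinct $n$-cells share at most one point. Distinct points of $V_n$ have distance at least $2^{-n}$, with equality for corners of the same cell. Consequently, for $v\in V_n$, the ball $B(v,2^{-n})$ lies in the two $n$-cells at $v$.

Throughout this section, $K=22/21$.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}[(i)]
\item A $K$-Lipschitz mapping $g\colon D\to D$ which moves each point of $V_1$ by at most $1/6$ is the identity.
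\item A $K$-Lipschitz mapping $g\colon S\to S$ which fixes the three corners is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $t_v=\rho(g(v),v)$. We show by induction on $n\ge1$ that $t_v\le\ell/3$ for all $v\in V_n$, where $\ell=2^{-n}$. This suffices, since the sets $V_n$ increase and have dense union.

Assume the assertion for $n$, and put $\beta=\ell/21$. Say that a corner $v$ of an $n$-cell $T$ \emph{leaves} $T$ if $g(v)\notin T$. If $t_v>0$, then $v$ leaves exactly one of its two cells. We first prove:
\begin{itemize}
\item[$(*)$] If $v$ leaves $T$ and $t_v>\beta$, then each other corner $a$ of $T$ satisfies $g(a)\in T$ and $t_a\ge t_v-\beta$.
\end{itemize}
Let $T'$ be the second cell at $v$. Then $g(v)\in T'$. Also $g(a)\notin T'$, since $\dist(a,T')\ge\ell$. A geodesic from $g(v)$ to $g(a)$ has length at most $\ell+\beta$ and passes through a corner $w\ne a$ of $T'$. If $w\ne v$, its length is at least $2\ell-t_v-t_a\ge4\ell/3$, which is impossible. So $w=v$ and $\rho(v,g(a))\le\ell+\beta-t_v<\ell$. Both assertions of $(*)$ follow.

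Suppose that some $v\in V_{n-1}$ has $t_v>2\beta$, and let $T$ be the $n$-cell which $v$ leaves. Let $T_1,T_2$ be the other two $n$-cells in the $(n-1)$-cell containing $T$. The remaining corners of $T$ are the points $a_i\in T\cap T_i$. By $(*)$, $a_i$ leaves $T_i$ and $t_{a_i}>\beta$. By $(*)$ again, the common point $c$ of $T_1$ and $T_2$ satisfies $t_c>0$ and $g(c)\in T_1\cap T_2=\{c\}$. This is absurd, so $t_v\le2\beta$ on $V_{n-1}$. Every $n$-cell has a corner in $V_{n-1}$, so $(*)$ gives $t_v\le3\beta<\ell/6$ on $V_n$.

A point $m\in V_{n+1}\setminus V_n$ is the midpoint of a side $[p,q]$ of an $n$-cell. The distances from $g(m)$ to $p$ and to $q$ are at most $K\ell/2+3\beta=2\ell/3$. Every curve from $p$ to $q$ of length less than $3\ell/2$ passes through $m$, because $m$ is the only point of $V_{n+1}$ sharing an $(n+1)$-cell with each of $p$ and $q$. Hence $m$ lies on a geodesic from $g(m)$ to $p$ or to $q$. This gives $t_m\le2\ell/3-\ell/2=\ell/6$ and completes the induction.

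(ii) The same midpoint argument in $S$ shows that $g$ moves the midpoints of the three sides by at most $(K-1)/2$. Apply (i) to the mapping which acts as $g$ on both halves of $D$.
\end{proof}

\begin{lemma}\label{lem:iso}
There is $K_1\in(1,K]$ with the following property. Every injective $K_1$-Lipschitz mapping $k\colon D\to D$ such that $\rho(k(x),k(x'))\ge\rho(x,x')/K_1$ for all sufficiently close $x,x'$ is a surjective isometry.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $k_j$ with constants $C_j\to1$. We may assume that they converge uniformly to a nonexpansive mapping $k$. Hausdorff measure $\mu$ of dimension $s=\log_23$ is finite on $D$ and positive on non-empty open sets. Since $\mu(k_j(D))\ge C_j^{-s}\mu(D)$, the limit $k$ is onto. A nonexpansive surjection of a compact metric space onto itself is an isometry \cite[Theorem~1.6.15]{BBI}. By Lemma~\ref{lem:rigid}, $k^{-1}k_j$ is the identity for large $j$, a contradiction.
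\end{proof}

\subsection{Proof of Theorem~\ref{thm:geod}(i)}
Fix a corner $p$ of $S$, and let $T_k$ be the $k$-cell of $S$ at $p$. For every $k\ge0$, glue a new copy $T_k'$ of $T_k$ to $S$ at the three corners of $T_k$. The result is a compact geodesic space $W$.

Let $\pi\colon W\to S$ fold each $T_k'$ onto $T_k$. This mapping is nonexpansive. It is a local isometry off the countable closed set of gluing points, so it preserves the lengths of rectifiable curves. Let $\psi_0$ be the identity of $W$. Let $\psi_1\colon W\to W$ be the natural mapping of ratio $1/2$ which fixes $p$ and sends $S$ onto $T_1$ and $T_k'$ onto $T_{k+1}'$.

\begin{claim}
If $j\in\{0,1\}$, $g\colon W\to W$ is $2^{-j}K$-Lipschitz and $d_\infty(g,\psi_j)\le1/12$, then $\pi g=\pi\psi_j$.
\end{claim}
\begin{proof}
Let $[a,b]$ be the side of $T_k$ opposite to $p$. Send each $x\in S\setminus T_k$ to the point of $[a,b]$ at distance $\min\{\rho(x,a),2^{-k}\}$ from $a$. This defines a nonexpansive retraction $q_k\colon S\to T_k$. Observe the following: if $e$ is a homeomorphism onto $T_k$, $h$ is continuous and $q_kh=e$, then $h=e$. Indeed, $h$ and $e$ agree off the nowhere dense set $e^{-1}([a,b])$.

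Let $Q\colon W\to T_j\cup T_j'$ be the identity on $T_j'$ and $q_j\pi$ elsewhere. This is a nonexpansive retraction. Lemma~\ref{lem:rigid}(i) applies to $\psi_j^{-1}Qg$ on $T_0\cup T_0'=D$ and gives $Qg=\psi_j$ there. In particular $q_j\pi g=\psi_j$ on $S$, so $\pi g=\psi_j$ on $S$.

The mappings $q_{k+j}\pi g$ and $\pi\psi_j$ from $T_k'$ to $T_{k+j}$ therefore agree at the corners. By Lemma~\ref{lem:rigid}(ii) they coincide, and the observation gives $\pi g=\pi\psi_j$ on $T_k'$.
\end{proof}

Put $L=2^{-1/21}$, so that $1/L\le K$. Let $W_i$ be $W$ with its metric multiplied by $L^i$, and let $X$ be the union of $W_0,\dots,W_{20}$ glued at $p$. Define $f\colon X\to X$ by $\psi_0\colon W_i\to W_{i+1}$ for $i<20$, and by $\psi_1\colon W_{20}\to W_0$. Then $f$ multiplies lengths by $L$.

Let $g\in\M(X,X)$ satisfy $d_\infty(f,g)<1/24$. Restrict $g$ to $W_i$ and collapse to $p$ all pieces other than $W_{i+1}$, with indices taken modulo $21$. In the metric of $W$, the resulting mapping is within $1/12$ of the appropriate $\psi_j$. Its Lipschitz constant is at most $1/L$ if $i<20$, and at most $L^{20}=1/(2L)$ if $i=20$.

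The claim shows that this mapping takes the value $p$ only at $p$. Hence $g(W_i)\subseteq W_{i+1}$, and $\pi g=\pi f$ on $W_i$. As $\pi$ preserves lengths, $g$ multiplies the length of every rectifiable curve in $W_i$ by $L$. Therefore $\lip(g)\le L$, and $B(f,1/24)\subseteq\N$.\qed

\subsection{Proof of Theorem~\ref{thm:geod}(ii)}
For a compact metric space $Z$, let $\cL_L(Z)$ be the compact space of $L$-Lipschitz mappings $D\to Z$ with the uniform metric. We construct compact geodesic spaces $Y_0\subseteq Y_1\subseteq\cdots$, starting from a point.

At step $n$ we treat a mapping $f_n\in\cL_{K_1}(Y_n)$, scheduled as follows. Once $Y_m$ has been built, we choose a countable dense subset of $\cL_L(Y_m)$ for each rational $L\in[1,K_1]$. We arrange that each chosen mapping occurs as $f_n$ for infinitely many $n\ge m$.

Some steps produce an embedding $e_n\colon D\to Y_{n+1}$. A mapping is \emph{special} if it has the form $e_ik$, where $k$ is a surjective isometry of $D$. If $f_n$ is special with $i<n$, we put $Y_{n+1}=Y_n$ and let $r_n$ be the identity.

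Otherwise let $L_n=\max\{1,\lip(f_n)\}$ and $\eps_n=2^{-n}$, and choose a finite $\eps_n$-net $F_n\subseteq D$. Take a new copy $e_n(D)$ of $D$ with its metric multiplied by $L_n$. For each $x\in F_n$, join $e_n(x)$ to $f_n(x)$ by a new interval of length $\eps_n$, called a \emph{bridge}. Let $Y_{n+1}$ be the resulting geodesic space. The mapping $e_n$ is injective and $L_n$-Lipschitz, and it multiplies all sufficiently small distances by exactly $L_n$.

Define $r_n\colon Y_{n+1}\to Y_n$ to be the identity on $Y_n$, to be constant on each bridge, and to satisfy $r_ne_n=f_n$. It is a nonexpansive retraction, so $Y_n$ lies isometrically in $Y_{n+1}$. It moves points by at most $(2K_1+1)\eps_n\le4\eps_n$.

It follows that the completion $Y$ of $\bigcup_nY_n$ is compact and geodesic. Composing the $r_n$ gives nonexpansive retractions $R_n\colon Y\to Y_n$ with $R_n=r_nR_{n+1}$, and these converge uniformly to the identity.

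\begin{claim}
Every special mapping is an isolated point of $\cL_{K_1}(Y)$.
\end{claim}
\begin{proof}
It suffices to consider $e_i$. Let $g\in\cL_{K_1}(Y)$ satisfy $d_\infty(g,e_i)<\eps_i/6$. Then $R_{i+1}g$ takes its values in $e_i(D)$ and the adjoining initial parts of the bridges. Collapse these parts to their ends in $e_i(D)$ and apply $e_i^{-1}$. We obtain a self-mapping of $D$ which moves points by at most $1/6$ and is locally, hence globally, $K_1$-Lipschitz. By Lemma~\ref{lem:rigid} it is the identity. Thus $R_{i+1}g=e_i$ off $F_i$, and so everywhere.

Suppose that $R_ng=e_i$ for some $n>i$ with $Y_{n+1}\ne Y_n$, and put $g'=R_{n+1}g$. The preimage under $g'$ of the interior of a bridge is an open set on which $r_ng'=e_i$ is constant. It is therefore empty. Since $D$ is connected, $g'$ maps into $Y_n$ or into $e_n(D)$.

In the second case $g'=e_nk$, where $k\colon D\to D$ is $K_1$-Lipschitz and $f_nk=e_i$. Then $k$ is injective, and for sufficiently close $x,x'$ we have
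\[
\rho(x,x')\le\rho(e_i(x),e_i(x'))\le K_1\rho(k(x),k(x')).
\]
By Lemma~\ref{lem:iso}, $f_n=e_ik^{-1}$ is special, contrary to $Y_{n+1}\ne Y_n$. Hence $g'$ maps into $Y_n$, and $g'=e_i$. By induction $R_ng=e_i$ for all $n>i$, so $g=e_i$.
\end{proof}

Choose $\Lambda\in(1,K_1)$ different from all the numbers $\inf_{f\in V}\lip(f)$, where $V$ runs through a countable base of $\cL_{K_1}(Y)$. Then the mappings $f$ with $\lip(f)<\Lambda$ are dense in $\cL_\Lambda(Y)$.

Given such an $f$, choose a rational $L\in[1,\Lambda)$ with $\lip(f)\le L$. Since $R_mf\to f$, there are arbitrarily large $n$ for which $f_n$ is $L$-Lipschitz and as close to $f$ as we wish. Either $f_n$ is special, or $e_n$ is $L$-Lipschitz and within $4\eps_n$ of $f_n$. Hence the special mappings with Lipschitz constant less than $\Lambda$ are dense in $\cL_\Lambda(Y)$.

Let $X$ be $D$ with its metric multiplied by $\Lambda$. Then $\M(X,Y)=\cL_\Lambda(Y)$, and this space has a dense set of isolated points which are strict contractions.\qed

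\subsection{Proof of Theorem~\ref{thm:nonsep}}
Each mapping in $\cU$ will carry a real parameter, and typically this parameter will single out one of uncountably many parts of $X$ on which the mapping is a strict contraction.

\paragraph{The spaces.}
Put $\tau=1/1000$ and $a=1/100$. Let $W$ now be the union of copies $D_i$, $i\in[0,1]$, of $\tau D$, glued at a point $p\in V_0$. Let $i(v)$ be the index of the copy containing $v\ne p$, and put $i(p)=0$. Fix an isometric embedding $\iota\colon W\to\ell_\infty(W)$ with $\iota(p)=0$, so that $\|\iota w\|\le\tau$.

For $t\in[0,1]$ define $\kappa_t\colon W\to\ell_\infty(W)$ and $\xi_t\in L_2[0,1]$ by
\[
\kappa_t(w)(v)=\big(\tfrac\tau2(i(v)-t)-\rho(v,w)\big)_+,\qquad \xi_t=\tau\mathbf 1_{[t,1]}.
\]
The mapping $\kappa_t$ is nonexpansive and bounded by $\tau/2$. We shall use two further properties, both immediate from the definition.
\begin{enumerate}[(a)]
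\item If $i>t$ and $w,w'\in D_i$ satisfy $\rho(w,w')\le\tau(i-t)/2$, then $\|\kappa_t(w)-\kappa_t(w')\|=\rho(w,w')$.
\item If $w\in D_t$ and $\rho(w,p)>\tau/2$, then $\kappa_t(w)=0$.
\end{enumerate}
Let $E=\R\oplus_\infty\ell_\infty(W)$. For $w\in W$ and $s,u,t\in[0,1]$ put
\begin{align*}
[s,w]&=s(1,\iota w)\in E,\\
[u,w,t]&=\big([u,w],\,au\kappa_t(w),\,u\xi_t\big)\in E\oplus_1\ell_\infty(W)\oplus_1L_2[0,1].
\end{align*}
Let $X$ and $Y$ be the sets of all points $[s,w]$ and $[u,w,t]$, respectively. Both are closed, bounded and star-shaped with centre $0$. The triangle inequality gives
\begin{equation}\label{eq:cone}
s\rho(w,w')\le(1+\tau)\|[s,w]-[s',w']\|.
\end{equation}
On $Z=\{[s,w]\colon s\ge1-\tau\}$, the metric $d([s,w],[s',w'])=\max\{|s-s'|,\rho(w,w')\}$ satisfies
\begin{equation}\label{eq:collar}
(1-2\tau)d(x,x')\le\|x-x'\|\le(1+\tau)d(x,x').
\end{equation}
By~\eqref{eq:cone}, the mapping $f([s,w])=[0.98s,w,0]$ has Lipschitz constant at most $0.98(1+a(1+2\tau)+\tau)<1$. Let $\cU$ be the open $d_\infty$-ball in $\M(X,Y)$ with centre $f$ and radius $\tau/10$.

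\paragraph{The form of the mappings in $\cU$.}
Let $g\in\cU$, and write $g([s,w])=[u,\omega,t]$ on $Z$. Then $u>0.97$ and $t<1$, and~\eqref{eq:cone} gives $\rho(\omega,w)\le\tau/6$.

The function $\xi_t$ depends on the point of $Z$ in a Lipschitz way, while $\|\xi_t-\xi_{t'}\|=\tau|t-t'|^{1/2}$. Hence $t$ is constant along Lipschitz curves, and so on $Z$. Its value $t(g)$ depends continuously on $g$.

For fixed $s$, the mapping $w\mapsto\omega$ has Lipschitz constant at most $(1+\tau)/0.97<K$, by~\eqref{eq:cone}. Restrict it to $D_i$, collapse the other copies to $p$, and apply Lemma~\ref{lem:rigid}. This shows that $\omega=w$.

Let $G$ be the $E$-component of $g$, and let $Z_i=\{[s,w]\in Z\colon w\in D_i\}$. We claim that
\begin{equation}\label{eq:slack}
\|G(x)-G(x')\|\le0.992\,d(x,x')\qquad\text{for }x,x'\in Z_i\text{ and }i>t(g).
\end{equation}
Suppose first that $x=[s,w]$ and $x'=[s',w']$ satisfy $d:=d(x,x')=\rho(w,w')\le\tau(i-t(g))/2$. By (a), the second components of $g(x)$ and $g(x')$ differ by at least $a(0.97-\tau)d\ge0.9ad$. So $\|G(x)-G(x')\|\le(1+\tau-0.9a)d=0.992d$.

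For general $x,x'$, join $w$ to $w'$ in $D_i$ by a unit speed, piecewise geodesic curve of length exactly $d(x,x')$, going back and forth if necessary. Let the first coordinate vary affinely from $s$ to $s'$. This path splits into finitely many steps of the kind just treated, and~\eqref{eq:slack} follows.

\paragraph{Typical mappings in $\cU$.}
Suppose that $g$ is not a local minimiser of $t(\cdot)$, and put $i=t(g)$. Then $g$ is a limit of mappings $g_n$ with $t(g_n)<i$, so the inequality in~\eqref{eq:slack} holds for $g$ on $Z_i$. Consider the non-empty open subset
\[
O=\{[s,w]\colon s>1-\tau,\ w\in D_i,\ \rho(w,p)>\tau/2\}
\]
of $X$. By (b), the second component of $g$ vanishes on $O$. With~\eqref{eq:collar} this gives
\[
\lip(g|_O)\le0.992\,\frac{1+\tau}{1-2\tau}<1.
\]
Thus $R(g)$ is not dense. By Lemma~\ref{lem:large}, it remains to show that the local minimisers form a meagre set.

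If they did not, then for some $n$ the mappings $g$ which minimise $t(\cdot)$ on $\cU\cap B(g,1/n)$ would be dense in some ball. The continuous function $t(\cdot)$ would then be constant on a smaller ball. To exclude this, write $t_\eps=\min\{t+\eps,1\}$ and define
\[
\Psi_\eps\colon Y\to Y,\qquad[u,w,t]\mapsto[u/(1+\eps),w,t_\eps].
\]
We have $u\kappa_{t_\eps}(w)=(u\kappa_t(w)-u\tau\eps/2)_+$ coordinatewise. Moreover, $u\xi_{t_\eps}$ is the image of $u\xi_t$ under the right shift by $\eps$, which is a linear contraction of $L_2[0,1]$. Hence $\lip(\Psi_\eps)\le(1+a\tau\eps/2)/(1+\eps)\le1$. For every $g\in\cU$, the mappings $\Psi_\eps g$ converge uniformly to $g$ as $\eps\to0$, and $t(\Psi_\eps g)>t(g)$. So $t(\cdot)$ is constant on no ball.\qed

\section{An application to set-valued mappings}
Let $\mathcal B(C)$ be the space of non-empty, closed and bounded subsets of a metric space $C$, with the Pompeiu--Hausdorff metric
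\[
h(A,B)=\sup_{x\in C}|\dist(x,A)-\dist(x,B)|.
\]
In~\cite[Section~5]{BDR}, mappings into $\mathcal B(C)$ are treated for star-shaped subsets $C$ of hyperbolic spaces. In contrast to the single-valued case, length spaces require no further assumption.

\begin{lemma}
If $C$ is a non-singleton length space, then $\mathcal B(C)$ is pliable.
\end{lemma}
\begin{proof}
Put $H_t(A)=\{x\in C\colon\dist(x,A)\le t\}$. In a length space we have $\dist(x,H_tA)=(\dist(x,A)-t)_+$, and therefore $h(H_tA,H_sB)\le h(A,B)+|t-s|$.

If $A\ne C$, choose $p\notin A$. Then~\eqref{eq:mobile} holds near $A$ with $\phi=\dist(p,\cdot)$ and $c=1$. So the only possible non-mobile point is $C$ itself, when $C$ is bounded. In that case, for any $p\in C$, the nonexpansive curve $t\mapsto H_t(\{p\})$, $0\le t\le h(\{p\},C)$, is a metric segment from $\{p\}$ to $C$.
\end{proof}

Corollary~\ref{cor:N} and Theorem~\ref{thm:res} now give the following statement. It applies in particular to the space of Theorem~\ref{thm:geod}(i), for which its single-valued counterpart is false.

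\begin{corollary}
Let $C$ be a non-singleton length space. The strict contractions form a $\sigma$-porous subset of $\M(C,\mathcal B(C))$. If $C$ is separable, then $R(f)$ is residual in $C$ for all $f$ outside a $\sigma$-porous subset of $\M(C,\mathcal B(C))$.
\end{corollary}

\end{document}
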